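# Polytopes of admissible elements and the size of the fibers of the face map

Claude

*Autonomous unpublished manuscript*

**Abstract.** An element $w$ of the $\mu$-admissible set determines a polytope $P_w$, the convex hull of the $\lambda\in W\mu$ with $w\le t^\lambda$. Yu's theorem on the Pappas–Rapoport face map describes the faces of $P_w$ when $w$ is the least admissible element. We extend it to every admissible element, at every parahoric level, and give a closed formula for the face map. We then prove a Brion-type formula for the admissible set, valid for all dominant $\mu$. It gives the exact size of every fiber of the face map at Iwahori level, and quasi-polynomiality of these sizes at parahoric level.

## 1. Introduction

### 1.1 Notation

Fix a reduced based root datum with roots $\Phi$, simple roots $\alpha_1,\dots,\alpha_n$, coroot lattice $Q^\vee$ and Weyl group $W$. Put $Q^\vee_+=\sum\mathbb Z_{\ge0}\alpha_i^\vee$ and $[n]=\{1,\dots,n\}$. Give $V=X_*\otimes\mathbb R$ a $W$-invariant inner product, and let $C$ be the open dominant chamber.

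The group $\tilde W=X_*\rtimes W$ acts on $V$ and contains $W_{\rm aff}=Q^\vee\rtimes W$. Write $\bar u$ for the linear part of $u\in\tilde W$. The base alcove $\mathfrak a=\{0<\alpha<1\text{ for all }\alpha\in\Phi^+\}$ determines the Bruhat order. For dominant $\mu$ put
$$\Lambda(w)=\{\lambda\in W\mu: w\le t^\lambda\},\qquad \mathrm{Adm}(\mu)=\{w:\Lambda(w)\ne\emptyset\},\qquad P_w=\operatorname{conv}\Lambda(w).$$
If $\tau$ is the least element of $\mathrm{Adm}(\mu)$, then $P_\tau$ is the coweight polytope $\mathcal P_\mu=\operatorname{conv}(W\mu)$. Faces of polytopes are always nonempty.

Let $K$ be a set of simple affine reflections generating a finite group $W_K$. Let $\pi_K$ be the orthogonal projection onto the subspace $V_K$ fixed by the linear parts of $W_K$. Let $\mathrm{Adm}(\mu)_K$ be the set of double cosets $\langle w\rangle=W_KwW_K$ with $w\in\mathrm{Adm}(\mu)$, with the induced order. For $\mathbf w\in\mathrm{Adm}(\mu)_K$ put
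$$P_{\mathbf w}=\operatorname{conv}\{\pi_K\lambda:\lambda\in W\mu,\ \mathbf w\le\langle t^\lambda\rangle\}.$$
The *face map* $\nabla_K$ sends $\mathbf w$ to the smallest face of $\pi_K\mathcal P_\mu$ containing $P_{\mathbf w}$.

Choose any $p_K\in\bar{\mathfrak a}$ whose stabilizer in $W_{\rm aff}$ is $W_K$, and define
$$\delta_K(\langle w\rangle)=\pi_K\big(w(p_K)-p_K\big).$$
This is well defined because $W_K$ fixes $p_K$ and preserves each fiber of $\pi_K$. For $K=\emptyset$ we drop the subscript, so $p\in\mathfrak a$ and $\delta(w)=w(p)-p$.

### 1.2 Previous results

Pappas and Rapoport [PR] introduced $\nabla_K$, identified it with the map induced by their divisor map on local models, and conjectured that it is surjective.

The best result I know is due to Yu [Yu]. For each face $F$ of $\pi_K\mathcal P_\mu$, he shows that $\{\mathbf u:P_{\mathbf u}\subset F\}$ is the admissible set of a Levi subgroup, and that its least element maps to $F$. So $\nabla_K$ is surjective, and its fiber over $F$ is this set minus the corresponding sets for smaller faces.

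The following related results are known.

- Kottwitz and Rapoport [KR] proved that $\delta(w)\in\mathcal P_\mu$ for admissible $w$.
- He–Yu [HY] and He–Schremmer–Yu [HSY] described $\Lambda(w)$ through the quantum Bruhat graph and proved dual shellability of admissible sets.
- For minuscule $\mu$, He and Lam [HL] identify $\mathrm{Adm}(\mu)$, up to order reversal, with a poset of projected Richardson varieties. In that finite setting, positroid polytopes and Bruhat interval polytopes are Coxeter matroid polytopes whose faces are of the same kind [ARW, TW, CDM].
- Haines–He [HH] and Schremmer [Sch] characterized admissibility by cones and inequalities; see also [LRVW].
- Counts are known in special families, for example for minuscule $\mu$ in type A [Wi, HL]. Polynomiality of $|W\,\mathrm{Adm}(\mu)\,W|$ is in [CFLP].

### 1.3 New results

**Theorem A.** *Let $\mu$ and $K$ be arbitrary and let $\mathbf w\in\mathrm{Adm}(\mu)_K$.*

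1. *The point $\delta_K(\mathbf w)$ lies in the relative interior of $P_{\mathbf w}$.*
2. *For every face $F$ of $P_{\mathbf w}$ there is $\mathbf c_F\ge\mathbf w$ in $\mathrm{Adm}(\mu)_K$ such that $P_{\mathbf c_F}=F$ and, for all $\mathbf u\ge \mathbf w$ in $\mathrm{Adm}(\mu)_K$,*
$$\mathbf u\ge\mathbf c_F\iff P_{\mathbf u}\subset F\iff\delta_K(\mathbf u)\in F .$$
3. *Let $K=\emptyset$ and $\mathbf w=w$. Every edge of $P_w$ is parallel to a coroot; that is, $\Lambda(w)$ is a Coxeter matroid. The direction space of $P_w$ is spanned by the coroots of the reflections in any one saturated chain from $w$ to a maximal element of $\mathrm{Adm}(\mu)$.*

Thus every upper set $\{\mathbf u\ge\mathbf w\}$ has its own face map, onto the faces of $P_{\mathbf w}$. Its fiber over $F$ consists of the $\mathbf u\ge\mathbf w$ with $\delta_K(\mathbf u)\in\operatorname{relint}F$.

The single case $\mathbf w=\langle\tau\rangle$ recovers Yu's theorem (Corollary 4.3). It also gives a closed formula: $\nabla_K(\mathbf u)$ is the face containing $\delta_K(\mathbf u)$ in its relative interior.

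Surjectivity says that the fibers are nonempty. Our second theorem counts them. For $y,y'\in W$, consider paths $y=y_0,\dots,y_m=y'$ with $y_j=y_{j-1}s_{\beta_j}$ and $\beta_j\in\Phi^+$. The weight of a path is the sum of $\beta_j^\vee$ over the steps that decrease length. There is a least weight $\mathrm{wt}(y\Rightarrow y')$ in the dominance order (§5); it is the usual quantum Bruhat graph weight.

For $I\subset[n]$, let $\mathrm{wt}_I$ be this function for the subsystem $\Phi_I$. Fix a regular $\zeta\in V$ and define
$$A_I(\mu)=[\varepsilon^0]\sum_{z,y\in W_I}\frac{\exp\big(\varepsilon(\zeta,\,z\mu-z\,\mathrm{wt}_I(z\Rightarrow y))\big)}{\prod_{i\in I}\big(1-\exp(-\varepsilon(\zeta,z\alpha_i^\vee))\big)} .$$
Here $[\varepsilon^0]$ is the constant term of the Laurent series. So $A_I$ is a polynomial in $\mu$ of degree at most $|I|$.

**Theorem B.** *The following hold for all dominant $\mu$.*

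1. *For each $x\in W$, with formal exponentials $q^\lambda$,*
$$\sum_{\lambda:\ t^\lambda x\in\mathrm{Adm}(\mu)}q^\lambda=\sum_{z\in W}\frac{q^{\,z\mu-z\,\mathrm{wt}(z\Rightarrow x^{-1}z)}}{\prod_{i=1}^n(1-q^{-z\alpha_i^\vee})}.$$
*Hence $|\mathrm{Adm}(\mu)|=A_{[n]}(\mu)$. The degree $n$ part of this polynomial is $|W|\operatorname{vol}(\mathcal P_\mu)$, with volume normalized by $Q^\vee$.*
2. *For every face $F=\operatorname{conv}(aW_I\mu)$ of $\mathcal P_\mu$, where $a\in W$,*
$$|\nabla^{-1}(F)|=\sum_{J\subset I}(-1)^{\dim F-|J|}\,[W_I:W_J]\,A_J(\mu).$$
3. *For every $K$, the number $|W_K\mathrm{Adm}(\mu)W_K|$ is a polynomial in $\mu$, and $|\mathrm{Adm}(\mu)_K|$ is a quasi-polynomial in $\mu$. For fixed $\xi\in V_K$, the size of the fiber of $\nabla_K$ over the face maximizing $(\xi,\cdot)$ is a quasi-polynomial on the set of dominant $\mu$ with a given stabilizer in $W$.*

No regularity of $\mu$ is assumed. For small $\mu$, including minuscule $\mu$, the set of $\lambda$ in (1) can be degenerate or empty, so Brion's theorem [Br] does not apply directly. We use a contractibility statement (Proposition 6.2) instead.

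For example, put $a=\alpha_1(\mu)$ and $b=\alpha_2(\mu)$, with $\alpha_1$ short in type $C_2$.

| Type | Size of $\mathrm{Adm}(\mu)$ | Size of $\nabla^{-1}(\mathcal P_\mu)$, $\mu$ noncentral |
|---|---|---|
| $A_1$ | $2a+1$ | $2a-1$ |
| $A_2$ | $3(a^2+4ab+b^2)+3a+3b+1$ | $3(a^2+4ab+b^2)-3a-3b+1$ |
| $C_2$ | $8(2a^2+4ab+b^2)+2a+4b+1$ | $8(2a^2+4ab+b^2)-6a-4b+1$ |

The proofs use standard facts on Coxeter groups and polytopes, and Dyer's shelling theorem, stated in §3. They do not use [Yu].

## 2. Semi-infinite orders

The material of this section is classical [Lu, HN].

A *wall* is a hyperplane $\{\alpha=k\}$ with $\alpha\in\Phi$ and $k\in\mathbb Z$. When discussing sides of walls, we write $u$ for the alcove $u\mathfrak a$. For a reflection $r$, we have $u<ru$ exactly when $u$ and $1$ lie on the same side of its wall.

We use the *lifting property* and its left-handed version: if $s$ is a simple affine reflection with $u<us$ and $v<vs$, then
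$$u\le v\iff u\le vs\iff us\le vs .$$

Let $z\in W$. The *$z$-upper side* of the wall $\{\alpha=k\}$, with $\alpha\in z\Phi^+$, is $\{\alpha>k\}$. Let $\preceq_z$ be the order generated by the steps $u\prec_z ru$ in which $ru$ lies $z$-above the wall of $r$. Such a step moves $u(p)$ by a positive multiple of a coroot of $z\Phi^+$. For $g\in\tilde W$ and $\kappa\in Q^\vee$,
$$u\preceq_z v\iff gu\preceq_{\bar gz}gv,\qquad\qquad u\preceq_z t^\kappa u\iff\kappa\in zQ_+^\vee. \tag{2.1}$$
For the last "$\Leftarrow$", write $t^{\alpha^\vee}$ as the product of the reflections in the first two $\alpha$-walls above $u$.

**Lemma 2.1.** *Suppose $b\in W_{\rm aff}$ lies $z$-below every wall separating $u$ from $v$. Then $u\preceq_zv$ if and only if $b^{-1}u\le b^{-1}v$.*

*Proof.* The second condition does not depend on the choice of $b$. Indeed, a minimal gallery between two choices crosses no wall separating $u$ from $v$. So at each step $b\to bs$ of the gallery, $s$ is a left descent of both or neither of $b^{-1}u$ and $b^{-1}v$, and lifting applies.

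If $u\preceq_zv$, choose $b$ also below all walls used in a chain from $u$ to $v$. Then $b^{-1}u\le b^{-1}v$.

Conversely, choose $b=t^{-\kappa}z$ with $\kappa\in Q^\vee$ so deep in $zC$ that $u\mathfrak a,v\mathfrak a\subset bC$. This $b$ lies below every wall meeting $bC$. We have $y\mathfrak a\subset bC$ exactly when $b^{-1}y$ is minimal in $Wb^{-1}y$. Comparable minimal coset representatives are joined by a chain of Bruhat covers consisting of minimal representatives [BB, Theorem 2.5.5]. After multiplication by $b$, each step of such a chain is a reflection in a wall meeting $bC$, hence a $\prec_z$-step. ∎

Taking $b$ far below shows that $\preceq_z$ has the right-handed lifting property.

Call $u$ *$z$-acute* if it lies $z$-above every wall separating it from $1$. Every $u$ is $z$-acute for some $z$: take $p'\in u\mathfrak a$ with $p'-p$ regular, and choose $z$ with $p'-p\in zC$. A translation $t^\lambda$ is $z$-acute exactly when $\lambda\in z\bar C$. Lemma 2.1 with $b=1$ gives
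$$u\le v\iff u\preceq_z v\qquad\text{for $z$-acute }u,v. \tag{2.2}$$

## 3. Linear functions on Bruhat intervals

Fix $\xi\in V$ and put $f_\xi(u)=(\xi,\delta(u))$. Label a cover $u\lessdot ru$ by the affine root $\gamma=\alpha+k$ that vanishes on the wall of $r$ and is positive on $\mathfrak a$. Then
$$f_\xi(ru)-f_\xi(u)=-\gamma(u(p))\,(\xi,\alpha^\vee),\qquad\gamma(u(p))>0 .$$
So the cover is *rising*, *level* or *falling* for $f_\xi$ according as $\alpha(\xi)$ is negative, zero or positive.

Choose a basis $\xi_1,\dots,\xi_m$ of $V$. Order the positive affine roots lexicographically by the vectors
$$\big(\alpha(\xi),\alpha(\xi_1),\dots,\alpha(\xi_m)\big)/\gamma(p).$$
These vectors are distinct, and the vector of a positive combination of two roots is a convex combination of their vectors. So this is a *reflection order*: a root that is a positive combination of two others lies between them. Rising labels come first, then level labels, then falling labels.

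Dyer's theorem [Dy, Proposition 4.3] says that, for any reflection order, *each Bruhat interval has exactly one maximal chain with increasing labels, and this chain is lexicographically first.*

Reflection orders adapted to a Weyl chamber are also used in [HSY]. Analogues of the next lemma for Bruhat interval polytopes appear in [TW, CDM] and [BG, Appendix].

**Lemma 3.1.** *Let $[x,y]$ be a Bruhat interval.*

1. *If one maximal chain is level, then $f_\xi$ is constant on $[x,y]$.*
2. *Every weak local maximum of $f_\xi$ on the Hasse diagram of $[x,y]$ is a global maximum. The maxima form a subinterval $[x',y']$.*
3. *If $\xi\in zC$, then $x'=y'$, and $u\preceq_z x'$ for all $u\in[x,y]$.*

*Proof.* (1) Any maximal chain can be turned into the increasing one by changing one element at a time. To do so, replace a descent by the increasing chain of that length-two interval; this lowers the chain lexicographically.

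It therefore suffices to treat length two. Two maximal chains give $r_2r_1=r_4r_3$ with $r_3\ne r_4$. If $r_1,r_2$ preserve the function $(\xi,\cdot)$ on $V$, then $(\xi,r_3v)=(\xi,r_4v)$ for all $v\in V$. Let $\gamma_j=\beta_j+k_j$ be the root of $r_j$. Then $(\xi,\beta_3^\vee)\gamma_3=(\xi,\beta_4^\vee)\gamma_4$. Since $\gamma_3$ and $\gamma_4$ are not proportional, both coefficients vanish.

(2) The increasing chain of $[x,y]$ rises until some $x'$, is level until some $y'$, and then falls. By (1), $f_\xi$ is constant on $[x',y']$.

Let $u$ be a local maximum. The increasing chain of $[x,u]$ does not end with a falling step, so it rises until some $x''$ and is then level. Likewise, the increasing chain of $[u,y]$ is level until some $y''$ and then falls. By (1), the increasing chain of $[x'',y'']$ is level. Inserting it between the rising part and the falling part gives an increasing chain of $[x,y]$.

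By uniqueness, $x''=x'$ and $y''=y'$, so $u\in[x',y']$. Since global maxima are local maxima, (2) follows.

(3) There are no level covers, so $x'=y'$. From any $u$ we reach $x'$ along Hasse edges that increase $f_\xi$. Each is a $\prec_z$-step. ∎

## 4. Proof of Theorem A

We start with a known observation on coatoms (cf. [Ha]).

**Lemma 4.1.** *Let $u=rt^\lambda\lessdot t^\lambda$, with label $\gamma=\alpha+k$. Then $s_\alpha\lambda\neq\lambda$ and $u\lessdot t^{s_\alpha\lambda}$. Moreover $\delta(u)$ lies in the open segment from $\lambda$ to $s_\alpha\lambda$.*

*Proof.* We have $\alpha(\lambda)<\gamma(p)+\alpha(\lambda)=\gamma(p+\lambda)<0$ and $\delta(u)=\lambda-\gamma(p+\lambda)\alpha^\vee$. This proves the claims about the segment.

Next, $u^{-1}=rt^{-s_\alpha\lambda}$ and $\gamma(p-s_\alpha\lambda)=\gamma(p+\lambda)<0$. So $u^{-1}<t^{-s_\alpha\lambda}$. Finally, $t^\lambda$ and $t^{s_\alpha\lambda}$ have the same length. ∎

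The key step is that a single interval $[w,t^\lambda]$ determines the whole tangent cone of $P_w$ at $\lambda$.

**Proposition 4.2.** *For $w\in\mathrm{Adm}(\mu)$ and $\lambda\in\Lambda(w)$,*
$$\operatorname{cone}(P_w-\lambda)=\operatorname{cone}\{\delta(u)-\lambda: w\le u\le t^\lambda\}=\operatorname{cone}\{\delta(u)-\lambda: w\le u\lessdot t^\lambda\}.$$

*Proof.* Let $N_\lambda$ be the set of $\xi$ for which $t^\lambda$ maximizes $f_\xi$ on $[w,t^\lambda]$. By Lemma 3.1(2), it is cut out by the inequalities
$$(\xi,\lambda-\delta(u))\ge0\qquad\text{for } w\le u\lessdot t^\lambda.$$
By duality this gives the second equality. For the first, we must show that $N_\lambda$ is the normal cone of $P_w$ at $\lambda$.

By Lemma 4.1, $N_\lambda$ contains that normal cone. The normal cone has nonempty interior, because $\Lambda(w)$ lies on a sphere and so $\lambda$ is a vertex. Since $N_\lambda$ is an intersection of root half-spaces, it is a union of closed Weyl chambers.

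It now suffices to show that each chamber lies in at most one $N_\lambda$. For then each regular $\xi\in N_\lambda$ attains its maximum on $P_w$ at $\lambda$, and we take closures.

*Step 1: the number of $\lambda\in\Lambda(w)$ with $C'\subset N_\lambda$ does not depend on the chamber $C'$.*

Let $C',C''$ be adjacent along $\ker\alpha$, and let $\xi$ be in the relative interior of their common facet. Suppose $C'\subset N_\lambda$ and $C''\not\subset N_\lambda$. Then for some $u$ with $w\le u\lessdot t^\lambda$, the vector $\lambda-\delta(u)$ is a multiple of $\alpha^\vee$ that pairs positively with $C'$.

By Lemma 4.1, $\lambda'=s_\alpha\lambda$ lies in $\Lambda(w)$, and $f_\xi(t^\lambda)=f_\xi(u)=f_\xi(t^{\lambda'})$. Since $\xi\in N_\lambda$, the element $u$ maximizes $f_\xi$ on $[w,u]$. So $u$ is a local maximum on $[w,t^{\lambda'}]$, hence a global one. Thus $\xi\in N_{\lambda'}$, and $N_{\lambda'}$ contains $C'$ or $C''$. It does not contain $C'$, because $\lambda'-\delta(u)$ pairs negatively with $C'$.

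So $s_\alpha$ injects the $\lambda$ counted for $C'$ but not $C''$ into those counted for $C''$ but not $C'$. By symmetry the two counts agree.

*Step 2: for one chamber the number is at most one.*

Choose $z$ such that $w$ is $z$-acute, and suppose $zC\subset N_\lambda$. Take $\xi\in zC$, and let $m$ be the unique maximum of $f_\xi$ on the full lower interval $[\tau,t^\lambda]$.

The element $m$ is $z$-acute, since otherwise some $rm<m$ would have larger $f_\xi$. By Lemma 3.1(3), $w\preceq_zm$, so $w\le m$ by (2.2). Thus $m\in[w,t^\lambda]$, and $\xi\in N_\lambda$ forces $m=t^\lambda$. Hence $t^\lambda$ is $z$-acute, and $\lambda=z\mu$. ∎

### Iwahori level

**Part (3).** By Proposition 4.2 and Lemma 4.1, every edge of $P_w$ has the form $[\lambda,s_\alpha\lambda]$. Moreover, the two translations cover a common $u\ge w$ with $\delta(u)$ on that edge.

By Proposition 4.2, $(\xi,\cdot)$ is constant on $P_w$ exactly when $f_\xi$ is constant on $[w,t^\lambda]$. By Lemma 3.1(1), this holds exactly when a given maximal chain is level. This proves (3).

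**Part (2).** A polytope is the intersection of its affine tangent cones at the vertices. So Proposition 4.2 gives $\delta(w)\in P_w$. Hence $\delta(u)\in P_u\subset P_w$ for all admissible $u\ge w$.

Let $F$ be the face of $P_w$ maximizing $(\xi,\cdot)$. For a vertex $\lambda$ of $F$, Lemma 3.1(2) gives an element $c_\lambda$ with
$$\{u\in[w,t^\lambda]:\delta(u)\in F\}=[c_\lambda,t^\lambda]. \tag{4.1}$$

Let $[\lambda,\lambda']$ be an edge of $F$, with common coatom $u$ as above. Then $c_\lambda\le u\le t^{\lambda'}$, so $c_\lambda\ge c_{\lambda'}$ by (4.1) for $\lambda'$. By symmetry, $c_\lambda=c_{\lambda'}$. The graph of $F$ is connected, so all the $c_\lambda$ equal one element $c_F$.

Clearly $F\subset P_{c_F}\subset P_w$. Since $f_\xi$ is constant on $[c_F,t^\lambda]$, Proposition 4.2 for $c_F$ shows that $(\xi,\cdot)$ is constant on $P_{c_F}$. Hence $P_{c_F}=F$.

For admissible $u\ge w$ we now have
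$$u\ge c_F\ \Longrightarrow\ P_u\subset F\ \Longrightarrow\ \delta(u)\in F.$$
If $\delta(u)\in F$, then some vertex $\lambda$ of $P_u$ lies in $F$, and (4.1) gives $u\ge c_F$. This proves (2).

**Part (1).** If $\delta(w)$ lies in a face $F$, then $w=c_F$ by (2), so $F=P_w$.

### Parahoric level

Let $w$ be the minimal element of the double coset $\mathbf w$. Recall that $\mathbf w\le\langle u\rangle$ if and only if $w\le u$. Hence $P_{\mathbf w}=\pi_KP_w$.

**Part (1).** The point $p\in\mathfrak a$ was arbitrary, so by continuity
$$u(v)-v\in P_u\qquad\text{for all }u\in\mathrm{Adm}(\mu),\ v\in\bar{\mathfrak a}. \tag{4.2}$$
In particular $\delta_K(\mathbf w)\in P_{\mathbf w}$.

Suppose $\xi\in V_K$ attains its maximum over $P_{\mathbf w}$ at $\delta_K(\mathbf w)$. By (4.2), the affine function $v\mapsto(\xi,w(v)-v)$ on $\bar{\mathfrak a}$ is maximal at $p_K$. Since $p_K\pm\varepsilon\xi\in\bar{\mathfrak a}$ for small $\varepsilon$, we get $(\xi,\bar w\xi-\xi)=0$. As $\bar w$ is orthogonal, $\bar w\xi=\xi$, and the affine function is constant.

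So $(\xi,\cdot)$ attains its maximum over $P_w$ at the relative interior point $\delta(w)$. It is therefore constant on $P_w$, and on $P_{\mathbf w}$. This proves (1).

**Part (2).** Let $F$ be a face of $P_{\mathbf w}$. Its preimage $G$ in $P_w$ is a face; put $c=c_G$. Let $\mathbf u\ge\mathbf w$ have minimal element $u$. Part (1) and the Iwahori case give
$$\delta_K(\mathbf u)\in F\iff P_{\mathbf u}\subset F\iff P_u\subset G\iff u\ge c.$$
By (4.2), $\delta_K(\langle c\rangle)\in\pi_KP_c=F$. Taking $\mathbf u=\langle c\rangle$ therefore shows that $c$ is minimal in its double coset. So $\mathbf c_F=\langle c\rangle$ has the required properties. This proves Theorem A. ∎

### Recovering Yu's theorem

For $\xi\in V_K$ let $\Phi_\xi=\{\alpha:\alpha(\xi)=0\}$, with positive system $\Phi_\xi\cap\Phi^+$ and Weyl group $W_\xi$. Let $F_\xi$ be the face of $\mathcal P_\mu$ maximizing $(\xi,\cdot)$. Its vertices form one $W_\xi$-orbit. Let $\mathrm{Adm}_\xi\subset X_*\rtimes W_\xi$ be the admissible set of this orbit for the Levi root datum.

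The base alcove of the Levi contains $\mathfrak a$, and $W_K$ is a standard parabolic subgroup of its affine Weyl group.

**Corollary 4.3** (Yu). *We have $\nabla_K(\mathbf u)\subset\pi_KF_\xi$ if and only if $\mathbf u\in(\mathrm{Adm}_\xi)_K$.*

*Proof.* For $u\in X_*\rtimes W_\xi$ and a reflection $r$ in a $\Phi_\xi$-wall, the relation $u<ru$ means the same in both Bruhat orders.

So any $u\in\mathrm{Adm}_\xi$ is admissible, and $(\xi,u(v)-v)$ equals the value of $(\xi,\cdot)$ on $F_\xi$ for all $v$. Thus $\delta_K(\langle u\rangle)\in\pi_KF_\xi$, and Theorem A(2) applies.

Conversely, suppose $P_{\mathbf u}\subset\pi_KF_\xi$, and let $u$ be minimal in $\mathbf u$. Then $P_u\subset F_\xi$. By Theorem A(3), a saturated chain from $u$ to a maximal element uses only reflections in $\Phi_\xi$-walls. So $u\in\mathrm{Adm}_\xi$. ∎

## 5. Weights and foldings

Versions of the next two lemmas are known: see [Po1, Sch] for the first and [INS] for the second. We prove them in the form we need.

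**Lemma 5.1.** *Let $u,v$ lie in the same $W_{\rm aff}$-coset and let $z\in W$. There is $d_z(u,v)\in Q^\vee$ such that*
$$T(u,v):=\{\kappa\in Q^\vee:u\preceq_zt^\kappa v\}=d_z(u,v)+zQ^\vee_+ .$$

*Proof.* For a simple affine reflection $s$, reflecting $u$ in a high wall parallel to that of $usu^{-1}$ gives $u\prec_z t^\kappa us$ for some $\kappa$. By induction and (2.1), $T(u,v)\neq\emptyset$.

Let $l(u,v)$ count the walls separating $u$ from $v$, with sign $+$ if $v$ is $z$-above and $-$ otherwise. By Lemma 2.1, $u\preceq_zv$ implies $l(u,v)\ge0$. Hence
$$l(u,v)\ge-\sum_{\alpha\in z\Phi^+}\alpha(\kappa)\qquad\text{for all }\kappa\in T(u,v).$$

If $u\prec_zus$, a *move* replaces $(u,v)$ by $(us,vs)$ when $v\prec_zvs$, and by $(us,v)$ otherwise. By lifting, moves preserve $T$. The first kind preserves $l$ and the second lowers it by one. By the lower bound, we may assume that no sequence of moves from $(u,v)$ contains one of the second kind.

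A generic ray from $u\mathfrak a$ with direction in $zC$ gives a gallery $u\prec_zus_1\prec_zus_1s_2\prec_z\cdots$, which crosses walls of every direction. By our assumption, its image under $g=vu^{-1}$ also crosses every wall upward. So $\bar g$ preserves $z\Phi^+$, and $g$ is a translation. Now apply (2.1). ∎

We relate $d_z$ to the weights of §1.3. For $x\in W$, the $\prec_1$-steps from $t^\kappa x$ lead to $t^{\kappa+k\alpha^\vee}s_\alpha x$ with $\alpha>0$. Here $k\ge0$ if $s_\alpha x<x$, and $k\ge1$ otherwise.

Inverting and reversing paths shows that the least weight $\mathrm{wt}(y\Rightarrow y')$ exists and equals $d_1(y'^{-1},y^{-1})$. By (2.1),
$$d_z(x,1)=z\,\mathrm{wt}(z\Rightarrow x^{-1}z). \tag{5.1}$$

Now let $I\subset[n]$ and $\Psi=z\Phi_I$. Let $W_\Psi^{\rm aff}$ be generated by the reflections in $\Psi$-walls. It acts simply transitively on the *$\Psi$-alcoves*, the components of the complement of these walls. Fix a $\Psi$-alcove $\mathfrak c$. The *folding* $\phi(u)$ is the element of $W^{\rm aff}_\Psi u$ whose alcove lies in $\mathfrak c$.

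**Lemma 5.2.**

1. *If $u$ lies $z$-below every $\Psi$-wall separating it from $\mathfrak c$, then $u\preceq_z\phi(u)$. If it lies $z$-above every such wall, then $\phi(u)\preceq_zu$.*
2. *If $u\preceq_zv$, then $\phi(u)\preceq_{z'}\phi(v)$ for all $z'\in zW_I$.*

*Proof.* (1) Reflect $u$ successively in the walls of a minimal gallery of $\Psi$-alcoves leading to $\mathfrak c$.

(2) A wall that is not a $\Psi$-wall has the same upper side for all $z'\in zW_I$. So by Lemma 2.1, for two elements in a common $\Psi$-alcove, the relation $\preceq_{z'}$ does not depend on $z'\in zW_I$. By (2.1), this relation is then invariant under $W^{\rm aff}_\Psi$.

It thus suffices to treat $z'=z$ and a single step $u\prec_zv=ru$. If $r\in W_\Psi^{\rm aff}$, then $\phi(u)=\phi(v)$.

Otherwise $gu\prec_zgv$ for all $g\in W^{\rm aff}_\Psi$. Choose $g$ so that every root of $z\Phi_I^+$ is nonpositive on $gv(p)-gu(p)$. Apply (1) to $gv$ and the $\Psi$-alcove of $gu$. This gives $gu\prec_zgv\preceq_zg'v$, where $g'\in W_\Psi^{\rm aff}$ and $g'v$ lies in the same $\Psi$-alcove as $gu$. Moving this $\Psi$-alcove to $\mathfrak c$ gives $\phi(u)\preceq_z\phi(v)$. ∎

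## 6. The complex of violated inequalities

Theorem B depends only on the adjoint root datum, so from now on we assume that $\Phi^\vee$ spans $V$. Let $\omega_i\in V^*$ be the fundamental weights. The Coxeter complex $\Sigma$ has vertices $z\omega_i$ and maximal simplices $\{z\omega_1,\dots,z\omega_n\}$. We include the empty simplex. Put $\mathcal A=W_K\mathrm{Adm}(\mu)W_K$.

Let $k_z$ be the element of $W_K$ lying $z$-above all walls through $p_K$, and put $m_z=t^{z\mu}k_z$. These elements have four properties.

- **(M1)** The element $m_z$ is $z$-acute. Indeed $k_z$ is $z$-acute and $z\mu\in z\bar C$.
- **(M2)** If $z'\in zW_I$ and $\Psi=z\Phi_I$, then $m_{z'}\in W_\Psi^{\rm aff}m_z$. Indeed, for $z'=zs_i$, only a $z\alpha_i$-wall through $p_K$ can separate $k_z$ from $k_{z'}$. Also $z'\mu-z\mu\in\mathbb Zz\alpha_i^\vee$, and translations normalize $W_\Psi^{\rm aff}$.
- **(M3)** We have $gm_z=m_{\bar gz}$ for $g\in W_K$, since $gk_z=k_{\bar gz}$.
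- **(M4)** The condition $u\preceq_zt^\kappa m_z$ depends only on $uW_K$. This follows by lifting, since $t^\kappa m_zs\prec_zt^\kappa m_z$ for $s\in K$.

Fix $u\in W_{\rm aff}t^\mu$ and write
$$d_z:=d_z(u,m_z)=\sum_ih_{z,i}\,z\alpha_i^\vee .$$
Then $u\preceq_zm_z$ exactly when $h_{z,i}\le0$ for all $i$.

**Lemma 6.1.** *The integer $h_{z,i}=(z\omega_i)(d_z)$ depends only on $u$ and the vertex $z\omega_i$.*

*Proof.* Let $I=[n]\setminus\{i\}$, $z'\in zW_I$ and $\Psi=z\Phi_I$. Fold onto the $\Psi$-alcove containing $u\mathfrak a$. Choose $\kappa\in\mathbb Z\Psi^\vee$ on which all roots of $z'\Phi_I^+$ are sufficiently large. Lemma 5.2 and (M2) give
$$u=\phi(u)\preceq_{z'}\phi(t^{d_z}m_z)=\phi(t^{d_z+\kappa}m_{z'})\preceq_{z'}t^{d_z+\kappa}m_{z'} .$$
So $d_z+\kappa-d_{z'}\in z'Q_+^\vee$. Applying $z\omega_i=z'\omega_i$ gives $h_{z,i}\ge h_{z',i}$. Symmetry gives equality. ∎

Let $B(u)$ be the full subcomplex of $\Sigma$ on the vertices $z\omega_i$ with $h_{z,i}>0$. By (2.1), (M3) and (M4),
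$$B(guk)=\bar gB(u)\qquad\text{for } g,k\in W_K. \tag{6.1}$$

**Proposition 6.2.** *If $u\in\mathcal A$, then $B(u)$ has no vertices. Otherwise $B(u)$ is contractible.*

*Proof.* The first claim is essentially in [HH]; here is a direct argument. By (6.1) we may assume $u\in\mathrm{Adm}(\mu)$. Given $z$, take $\xi\in zC$ and let $\lambda$ maximize $(\xi,\cdot)$ on $\Lambda(u)$. Proposition 4.2, Lemma 3.1(3), (2.1) and (M4) give
$$u\preceq_zt^\lambda\preceq_zt^{z\mu}\preceq_zm_z.$$

Now let $u\notin\mathcal A$. Choose $z_0$ such that $u$ is $z_0$-acute, and put
$$S(z)=\{i:h_{z,i}>0\},\qquad D(z)=\{i:z\alpha_i\in z_0\Phi^-\}.$$

*Step 1: $S(z_0)\neq\emptyset$.*

Otherwise $u\preceq_{z_0}m_{z_0}$. By (M1) and (2.2), $u\le t^{z_0\mu}k_{z_0}$. The subword property then gives $u\in\mathrm{Adm}(\mu)W_K$, a contradiction.

*Step 2: $S(z)\ne D(z)$ for $z\ne z_0$.*

Suppose both equal $D$. This set is nonempty because $z\neq z_0$. Let $\Psi=z\Phi_D$, and fold onto the $\Psi$-alcove containing $\mathfrak a$. Since $z\Phi_D^+\subset z_0\Phi^-$, the element $u$ lies $z$-below every $\Psi$-wall separating it from $1$.

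Put $d'=\sum_{i\notin D}h_{z,i}z\alpha_i^\vee$. Its coefficients are nonpositive, so every root of $z\Phi_D^+$ is nonnegative on $d'$. By (M1), $t^{d'}m_z$ therefore lies $z$-above every $\Psi$-wall separating it from $1$. Lemma 5.2 gives
$$u\preceq_z\phi(u)\preceq_z\phi(t^{d_z}m_z)=\phi(t^{d'}m_z)\preceq_zt^{d'}m_z .$$
So $d'-d_z=-\sum_{i\in D}h_{z,i}z\alpha_i^\vee$ lies in $zQ_+^\vee$. This is impossible, since $h_{z,i}>0$ for $i\in D$.

*Step 3: contractibility.*

Build $\Sigma$ by adding its maximal simplices in order of increasing $\ell(z_0^{-1}z)$. The face $\{z\omega_i:i\in S\}$ is new at stage $z$ exactly when $z_0^{-1}z$ is minimal in its coset modulo $W_{[n]\setminus S}$. That is, it is new exactly when $D(z)\subset S$. So the simplices added to $B(u)$ at stage $z$ correspond to the sets $S$ with
$$D(z)\subset S\subset S(z).$$

At stage $z_0$ we obtain a nonempty simplex, by Step 1. At any later stage, Step 2 shows that either nothing is added or $\emptyset\ne D(z)\subsetneq S(z)$.

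In the latter case, the simplex $S(z)$ is attached along the union of its faces that do not contain $D(z)$. This union is a cone, with apex any vertex of $S(z)\setminus D(z)$. So the homotopy type never changes. ∎

Suppose $g\in W_K$ and $guW_K=uW_K$. By (6.1), $\bar g$ acts on $B(u)$. It preserves the types of vertices, so it fixes pointwise every simplex that it stabilizes. The Hopf trace formula for the augmented chain complex of $B(u)$ gives
$$\mathbf 1_{\mathcal A}(u)=\sum_{\sigma\in\Sigma,\ \bar g\sigma=\sigma}(-1)^{|\sigma|}\,\mathbf 1[\sigma\in B(u)], \tag{6.2}$$
where $|\sigma|$ is the number of vertices of $\sigma$.

## 7. Proof of Theorem B

Fix $x\in W$ and write $u=t^\lambda x$ with $\lambda\in\mu+Q^\vee$. Put $b_z=d_z(x,k_z)$, which does not depend on $\lambda$ or $\mu$. By (2.1),
$$d_z(u,m_z)=\lambda-z\mu+b_z .$$
So the set $R_\sigma=\{\lambda\in\mu+Q^\vee:\sigma\in B(t^\lambda x)\}$ is defined by the inequalities
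$$(z\omega_i)(\lambda)>\omega_i(\mu)-(z\omega_i)(b_z)\qquad\text{for } z\omega_i\in\sigma. \tag{7.1}$$

**Part (1).** Take $g=1$ in (6.2), multiply by $q^\lambda$, and sum over $\lambda$. We now follow the standard proof of Brion's theorem.

If $|\sigma|<n$, then $R_\sigma$ is invariant under translation by some nonzero $\eta\in Q^\vee$. So its formal generating series is killed by $1-q^\eta$. If $\sigma$ is the maximal simplex of $z$, then
$$R_\sigma=z\mu-b_z+\sum_i\mathbb Z_{\ge1}z\alpha_i^\vee .$$
Multiply the identity by these finitely many factors $1-q^\eta$ and by $\prod_{\alpha>0}(1-q^{\alpha^\vee})$. This gives an identity of Laurent polynomials. Dividing again in the field of rational functions yields
$$\sum_{\lambda:\ t^\lambda x\in\mathcal A}q^\lambda=\sum_{z\in W}q^{z\mu-b_z}\prod_i\frac{-q^{z\alpha_i^\vee}}{1-q^{z\alpha_i^\vee}}=\sum_{z\in W}\frac{q^{z\mu-b_z}}{\prod_i(1-q^{-z\alpha_i^\vee})}. \tag{7.2}$$
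For $K=\emptyset$ this is the stated formula, by (5.1).

Substitute $q^\lambda=\exp(\varepsilon(\zeta,\lambda))$, sum over $x$, and take constant terms. This shows that $|\mathcal A|$ is a polynomial in $\mu$ for every $K$, and that $|\mathrm{Adm}(\mu)|=A_{[n]}(\mu)$. The degree $n$ part is $|W|$ times
$$\frac1{n!}\sum_{z\in W}\frac{(\zeta,z\mu)^n}{\prod_i(\zeta,z\alpha_i^\vee)},$$
which is the standard formula for $\operatorname{vol}(\mathcal P_\mu)$ [Po2, §4].

**Part (2).** For a face $G$ of $\pi_K\mathcal P_\mu$, let $N(G)$ be the number of $\mathbf u$ with $\nabla_K(\mathbf u)\subset G$. Möbius inversion in the face lattice gives
$$|\nabla_K^{-1}(F)|=\sum_{G\subset F}(-1)^{\dim F-\dim G}N(G). \tag{7.3}$$

Let $K=\emptyset$. By Corollary 4.3 and part (1) for $\Phi_J$, we have $N(\operatorname{conv}(yW_J\mu))=A_J(\mu)$ for all $y\in W$. Here the minimal element of $yW_J$ identifies the two based Levi root data.

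Now let $F=\operatorname{conv}(aW_I\mu)$. The relatively open cones of the Weyl fan of $a\Phi_I$, in the span of its coroots, correspond to the cosets $ayW_J$ with $J\subset I$ and $y\in W_I$. Such a cone has dimension $|I|-|J|$, and its elements are maximized on the face $\operatorname{conv}(ayW_J\mu)$ of $F$.

The cones giving a fixed face $G$ partition its relatively open normal cone, which has dimension $|I|-\dim G$. Taking compactly supported Euler characteristics, the sum of $(-1)^{|J|}$ over these cones is $(-1)^{\dim G}$. Substituting in (7.3) proves (2).

**Part (3).** Polynomiality of $|\mathcal A|$ was shown above. Burnside's lemma for the action of $W_K$ on $\mathcal A/W_K$ gives
$$|\mathrm{Adm}(\mu)_K|=\frac1{|W_K|^2}\sum_{g\in W_K}\sum_{x\in W}\big|\{\lambda\in L_{g,x}:t^\lambda x\in\mathcal A\}\big|,$$
where $L_{g,x}=\{\lambda\in\mu+Q^\vee: gt^\lambda xW_K=t^\lambda xW_K\}$.

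The condition defining $L_{g,x}$ says that $g$ fixes the point $\lambda+x(p_K)$. So $L_{g,x}$ depends only on the class $\mu+Q^\vee$. It is either empty or a coset of $Q^\vee\cap E$, where $E=V^{\bar g}$.

Apply (6.2) on $L_{g,x}$. The vertices of a $\bar g$-fixed simplex $\sigma$ restrict to linearly independent rational forms on $E$. If $|\sigma|<\dim E$, then $R_\sigma\cap L_{g,x}$ is invariant under a nonzero lattice translation, and contributes zero as before.

If $|\sigma|=\dim E$, then $R_\sigma\cap L_{g,x}$ is the set of lattice points in a translate of an open rational simplicial cone. So it has a rational generating function. By (7.1), there are an integer $M\geq1$ and linear maps $l_\sigma:MQ^\vee\to Q^\vee\cap E$ such that replacing $\mu$ by $\mu+\eta$, with $\eta\in MQ^\vee$, translates this set by $l_\sigma(\eta)$.

Hence, for dominant $\mu$ in a fixed coset $\mu_0+MQ^\vee$,
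$$\sum_{\lambda\in L_{g,x},\ t^\lambda x\in\mathcal A}q^\lambda=\sum_\sigma q^{\,l_\sigma(\mu-\mu_0)}\,G_\sigma(q),$$
where the rational functions $G_\sigma$ do not depend on $\mu$. Substituting $q^\lambda=\exp(\varepsilon(\zeta,\lambda))$ for generic $\zeta$ and taking the constant term gives a polynomial in $\mu$. So $|\mathrm{Adm}(\mu)_K|$ is a quasi-polynomial.

Finally, the normal fan of $\mathcal P_\mu$ depends only on the stabilizer of $\mu$. So does its restriction to $V_K$, which is the normal fan of $\pi_K\mathcal P_\mu$. For $\mu$ with a given stabilizer, (7.3) is therefore a fixed integer combination of the numbers $|(\mathrm{Adm}_\xi)_K|$, by Corollary 4.3. Each of these is a quasi-polynomial in $\mu$, by the result just proved for the Levi root datum. ∎

## References

- [ARW] F. Ardila, F. Rincón, L. Williams, *Positroids and non-crossing partitions*, Trans. Amer. Math. Soc. 368 (2016).
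- [BB] A. Björner, F. Brenti, *Combinatorics of Coxeter groups*, Springer, 2005.
- [BG] G. Barkley, C. Gaetz, *Bounded Bruhat intervals and affine Coxeter groups*, arXiv:2606.16894.
- [Br] M. Brion, *Points entiers dans les polyèdres convexes*, Ann. Sci. École Norm. Sup. 21 (1988).
- [CDM] F. Caselli, M. D'Adderio, M. Marietti, *Weak generalized lifting property, Bruhat intervals and Coxeter matroids*, arXiv:1904.10208.
- [CFLP] F. Castillo, D. de la Fuente, N. Libedinsky, D. Plaza, *On the size of Bruhat intervals*, arXiv:2309.08539.
- [Dy] M. Dyer, *Hecke algebras and shellings of Bruhat intervals*, Compositio Math. 89 (1993).
- [Ha] T. Haines, *The combinatorics of Bernstein functions*, Trans. Amer. Math. Soc. 353 (2001).
- [HH] T. Haines, X. He, *Vertexwise criteria for admissibility of alcoves*, Amer. J. Math. 139 (2017).
- [HL] X. He, T. Lam, *Projected Richardson varieties and affine Schubert varieties*, Ann. Inst. Fourier 65 (2015).
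- [HN] T. Haines, B. C. Ngô, *Alcoves associated to special fibers of local models*, Amer. J. Math. 124 (2002).
- [HSY] X. He, F. Schremmer, Q. Yu, *Cohen–Macaulayness of local models via shellability of the admissible set*, arXiv:2603.05875.
- [HY] X. He, Q. Yu, *Dual shellability of admissible set and Cohen–Macaulayness of local models*, arXiv:2509.11581.
- [INS] M. Ishii, S. Naito, D. Sagaki, *Semi-infinite Lakshmibai–Seshadri path model for level-zero extremal weight modules over quantum affine algebras*, Adv. Math. 290 (2016).
- [KR] R. Kottwitz, M. Rapoport, *Minuscule alcoves for $GL_n$ and $GSp_{2n}$*, Manuscripta Math. 102 (2000).
- [LRVW] J. Lourenço, T. Richarz, E. Viehmann, T. Wedhorn, *Moduli descriptions of v-sheaf local models*, arXiv:2610.17878.
- [Lu] G. Lusztig, *Hecke algebras and Jantzen's generic decomposition patterns*, Adv. Math. 37 (1980).
- [Po1] A. Postnikov, *Quantum Bruhat graph and Schubert polynomials*, Proc. Amer. Math. Soc. 133 (2005).
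- [Po2] A. Postnikov, *Permutohedra, associahedra, and beyond*, Int. Math. Res. Not. (2009).
- [PR] G. Pappas, M. Rapoport, *Toric schemes and integral models for Shimura varieties with $\Gamma_1(p)$-type level*, arXiv:2602.23245.
- [Sch] F. Schremmer, *Affine Bruhat order and Demazure products*, Forum Math. Sigma 12 (2024).
- [TW] E. Tsukerman, L. Williams, *Bruhat interval polytopes*, arXiv:1406.5202.
- [Wi] L. Williams, *Enumeration of totally positive Grassmann cells*, Adv. Math. 190 (2005).
- [Yu] Q. Yu, *On the face map of the admissible set with parahoric level*, arXiv:2605.15657.
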